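\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\cmc/{\textsc{cmc}}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Triunduloids from a Dirichlet problem]
{Triunduloids from a Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof that almost embedded constant mean curvature surfaces
of genus zero with three ends are classified by triples of points on the
sphere. Each surface is obtained from its triple by solving a scalar Dirichlet
problem for the height above the mirror plane.
\end{abstract}

\maketitle

A soap film separating two regions of different pressure has constant mean
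curvature. We call a surface in $\R^3$ \cmc/ when this constant is one.
A properly immersed \cmc/ surface of finite topology is \emph{almost embedded}
if its ends are embedded and it bounds, on its mean convex side, a properly
immersed three-manifold (a compact one, with a boundary point removed for
each end).

Such a surface is a round sphere if it has no ends~\cite{al}, and it cannot
have just one~\cite{mee}. With two ends it is one of Delaunay's
\emph{unduloids}~\cite{kks}, determined by its \emph{necksize} $n\in(0,\pi]$,
the length of its shortest parallel circle. The first examples with more ends
are due to Kapouleas~\cite{kap}. Those of genus zero with three ends,
the \emph{triunduloids}, were classified by Gro\ss e-Brauckmann, Kusner and
Sullivan, who announced the result in~\cite{gks0} and gave the details
in~\cite{gks}.

Let $\M$ be the space of triunduloids with labelled ends, up to Euclidean
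motion. As in~\cite{gks}, a sequence converges in $\M$ if some representatives
converge in Hausdorff distance on compact subsets of $\R^3$; we match the labels
by asking that the direction of each end converge as well. Let $\T$ be the space
of ordered triples of distinct points of the unit sphere $\S^2$, up to rotation.

\begin{theorem}
There is a homeomorphism $\Psi\colon\M\to\T$ such that the three spherical
distances in the triple $\Psi(M)$ are the asymptotic necksizes of~$M$.
In particular, $\M$ is homeomorphic to an open three-ball.
\end{theorem}

The hard part is existence, and the known proof is indirect. It shows that
$\Psi$ is proper, building on the estimates of~\cite{kk}. It then applies the
topology of real analytic varieties to~$\M$, which is such a variety
by~\cite{kmp}. This step requires one nondegenerate example, obtained by
gluing~\cite{mp}. The later work on coplanar surfaces~\cite{gks2,gkkrs} also
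rests on~\cite{kmp}. Loop group methods construct surfaces with three
ends~\cite{skkr}, but do not by themselves decide which are almost embedded.

We use none of these tools. We keep the classifying map of~\cite{gks0}, and the
spherical metric it induces on half of the surface, but take as our unknown the
\emph{height above the mirror plane}. In the spherical metric the height solves
a Dirichlet problem with zero boundary values, and Serrin's height
estimate~\cite{ser} becomes an interior gradient estimate. So the problem can
be solved by exhaustion, for one triple at a time. An explicit barrier then
shows that the resulting surface extends by reflection.

The equation for the height is that of a spacelike graph of constant mean
curvature in a Lorentzian product. It is related to the minimal surface
equation in $\S^3$ by Lee's extension~\cite{lee} of Calabi's duality, which
Lerma and Manzano~\cite{lm} used to find minimal sections over compact
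surfaces. Dirichlet problems for spacelike graphs go back to~\cite{bs,ger}.
Closest in spirit is Mazet's proof~\cite{maz}, by a Dirichlet problem, of the
existence theorem of Cos\'{\i}n and Ros for coplanar minimal surfaces.

Apart from standard elliptic theory~\cite{gt}, we quote two results.
The first is needed even to define the necksizes.

\begin{itemize}
\item[(A)] (\cite{mee,kks}; see the introduction of~\cite{gks}.)
Each end of a triunduloid $M$ is smoothly asymptotic to an unduloid. The three
axes lie in a plane~$P$ of mirror symmetry, which cuts $M$ into two connected
halves. If $P$ is horizontal, the outward normal points strictly upward on the
open upper half~$M^+$.
\item[(B)] (\cite{rst}, extending Schoen's estimate, with the stability
criterion of~\cite{fcs}.) There is a universal constant $C$ with the following
property. Suppose an oriented \cmc/ surface with shape operator $A$ carries a
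positive solution of $\Delta u+|A|^2u=0$. If the intrinsic ball of radius $R$
about a point $x$ is relatively compact, then $|A(x)|\le C/R$.
\end{itemize}

We define $\Psi$, prove it injective, prove it surjective, and finally check
continuity in both directions. The first two steps follow~\cite{gks} in
substance, and we prove them again in terms of the height.

\section{The classifying map}

Let $f=(f_1,f_2,h)$ be a \cmc/ immersion of a simply connected surface, with
metric $g$ and area form $dS$. Orient it by the outward normal $N$, so that
$\Delta f=-2N$. Put $A=dN$, and let $u$ be the vertical component of~$N$. Then
\begin{equation}\label{basic}
|dh|^2=1-u^2,\qquad \nabla u=A\nabla h,\qquad
\Delta h=-2u,\qquad \Delta u=-|A|^2u.
\end{equation}
The $\R^3$-valued form $\omega={*df}$ satisfies $d\omega=-2N\,dS$, while
$N\,dS=(\omega_2\wedge\omega_3,\omega_3\wedge\omega_1,\omega_1\wedge\omega_2)$.
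Thus
\begin{equation}\label{struct}
d\omega_1=2\omega_3\wedge\omega_2,\qquad
d\omega_2=-2\omega_3\wedge\omega_1,\qquad
d\omega_3=-2\omega_1\wedge\omega_2.
\end{equation}
These are the integrability conditions for an orthonormal frame
$(E_1,E_2,\phi)$ with
\begin{equation}\label{frame}
d\phi=2\omega_1E_1+2\omega_2E_2,\qquad \langle dE_1,E_2\rangle=2\omega_3 .
\end{equation}
The map $\phi$ to $\S^2$ is unique up to isometry. It is the Hopf projection
of Lawson's conjugate cousin~\cite{law,kar}, though we shall not need the
cousin itself. Set
$$\sigma=\omega_1^2+\omega_2^2=\tfrac14|d\phi|^2 .$$
Where $u>0$, this is a metric of curvature~$4$, with area form $u\,dS$ and
connection form~$2\omega_3$. At any such point choose an oriented
$g$-orthonormal coframe with $dh=a\,e^1$. Then $\omega_3=a\,e^2$ and
$\sigma=(e^1)^2+(u\,e^2)^2$, so
\begin{equation}\label{metrics}
u^2g\le\sigma\le g,\qquad |dh|_\sigma^2=1-u^2,\qquad
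\omega_3=\frac{*_\sigma dh}{u},\qquad g=\sigma+\omega_3^2 .
\end{equation}
The last equation in~\eqref{struct} now reads
\begin{equation}\label{pde}
Lh:=\operatorname{div}_\sigma\frac{\nabla h}{\sqrt{1-|dh|_\sigma^2}}=-2 .
\end{equation}
By a \emph{solution} we mean a smooth function with $|dh|_\sigma<1$ satisfying
this elliptic equation.

\begin{lemma}\label{corr}
On a simply connected surface, any metric $\sigma$ of curvature~$4$ and any
solution $h$ arise in this way from a \cmc/ immersion $f$ with $u>0$.
Up to isometries of the horizontal plane, $f$ is unique and depends
continuously on $(\sigma,h)$ in $C^\infty_{\mathrm{loc}}$.
\end{lemma}

\begin{proof}
Choose an orientation and define $u$, $\omega_3$ and $g$ by~\eqref{metrics};
then $\omega_3=*_gdh$. By~\eqref{pde}, the form $2\omega_3$ differs from the
connection form of any oriented $\sigma$-orthonormal coframe by an exact form.
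Rotating the coframe, we find $\omega_1,\omega_2$ satisfying~\eqref{struct},
unique up to a constant rotation.

Now $\omega$ maps each tangent plane $g$-isometrically onto a plane
$N^\perp\subset\R^3$, where $N_3=u$ and $d\omega=-2N\,dS$. Differentiating in
$\R^3$ and projecting to $N^\perp$ gives a metric connection. Its torsion, the
tangential part of $d\omega$, vanishes, so it is the Levi-Civita connection
of~$g$. Hence $\nabla\omega$ is parallel to~$N$, and so is $d{*_g\omega}$.
But the third component of $d{*_g\omega}$ is $-ddh=0$, and $N_3>0$. Therefore
$*_g\omega$ is closed, and $df=-{*_g\omega}$ defines an isometric immersion with
height $h$ and $\Delta f=-2N$. The only choices were the orientation and the
constants of integration.
\end{proof}

Let $M$ be a triunduloid, placed so that $P=\{h=0\}$. The reflection fixes a
circle through the three punctures, so $M^+$ is a disk bounded by three curves.
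Write $\gamma_i$ for the one which does not run out the $i$th end. The conormal
along $\gamma_i$ is vertical, so $\omega_1$ and $\omega_2$ vanish on its tangent,
and $\phi(\gamma_i)$ is a single point~$p_i$. The next two lemmas also apply
to an unduloid, with two curves and two points.

\begin{lemma}\label{neck}
The necksize of the end between $\gamma_i$ and $\gamma_j$ is the spherical
distance from $p_i$ to~$p_j$. The completion of $(M^+,\sigma)$ adds exactly one
point $v_i$ for each~$\gamma_i$. If $\rho$ is the $\sigma$-distance to the set
of these \emph{vertices}, then
\begin{equation}\label{adm}
0<h\le\rho,\qquad\text{and}\qquad
\inf_{\rho\ge\eps}u>0\quad\text{for each }\eps>0 .
\end{equation}
\end{lemma}

\begin{proof}
Consider an unduloid of necksize $n$ about the first coordinate axis. A neck
has conormal $\pm(1,0,0)$, so $\omega_2=\omega_3=0$ along it. By~\eqref{frame},
$\phi$ maps its upper half, of length $n/2$, to a great circle arc of
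length~$n$. By~(A), the end of $M$ contains arcs from $\gamma_i$ to $\gamma_j$
which converge after translation to such a half neck. Since \eqref{frame} is a
linear differential equation along each arc, the first claim follows.
In particular the $p_i$ are distinct.

Where the $g$-distance to $\partial M^+$ is at least $\eps$, both $h$ and $u$
have positive lower bounds. This holds on an unduloid by periodicity, and hence
on $M$ by~(A). Now $h$ converges along any $\sigma$-Cauchy sequence. If the limit
is positive, the sequence is $g$-Cauchy by~\eqref{metrics}, and converges
in~$M^+$. Otherwise it approaches $\partial M^+$, each of whose components has
$\sigma$-length zero. This identifies the completion. Finally, \eqref{adm}
follows from the lower bound on $u$, since $|dh|_\sigma<1$ and $\sigma\le g$.
\end{proof}

We call a solution satisfying~\eqref{adm} \emph{admissible}.

Next we attach a \emph{model} $D(p)$ to each triple $p=(p_1,p_2,p_3)$ of
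distinct points. The circle through these points, traversed in this order,
bounds a closed disk on its left. Let $B$ be that disk with the $p_i$ removed.
For each of its three boundary arcs, choose a M\"obius coordinate $z$ in which
the arc is the positive real axis and $B$ lies below it. Along the arc, glue on
an \emph{arm} $\{\Im\zeta\ge0\}$, mapped to the sphere by $z=e^\zeta$. The result
is an open disk $D(p)$ with a local diffeomorphism $\phi$ to~$\S^2$, and we give
it the metric $\sigma=\frac14|d\phi|^2$. Its completion adds one vertex $v_i$
over each~$p_i$. The model for a pair of points is the universal cover of their
complement, that is, the whole $\zeta$-plane.

The arms are the rays of slit spheres of~\cite{gks,gks2}. The following lemma
is also a simple case of Nevanlinna's description~\cite{nev} of surfaces with
finitely many logarithmic branch points.

\begin{lemma}\label{model}
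After composing $\phi$ with a reflection if necessary, $(M^+,\phi)$ is
isomorphic to the model $D(p)$, with matching vertices. This requirement
determines $p$ up to rotation.
\end{lemma}

\begin{proof}
For an unduloid, mark an arbitrary third point $p_3$. Lifts of paths of finite
length converge in the completion, so $\phi$ is a covering over the complement
of the~$p_i$. The preimage of the circle through them therefore cuts $M^+$ into
\emph{tiles}, each mapped homeomorphically to one of the two complementary
disks. A tile has one corner over each $p_i$, which is either $v_i$ or an
ordinary point of~$M^+$. At an ordinary corner just two tiles meet, and they
share both edges there. A tile with two ordinary corners would share all three
edges with one neighbor. These two tiles would fill $M^+$, leaving at most one
vertex. So each tile is a \emph{bigon}, with two vertices, or a \emph{triangle},
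with three. Each of its sides, running from vertex to vertex, separates the
disk~$M^+$.

If there is no triangle, the tiles form a doubly infinite chain of bigons,
which is the model for a pair. Otherwise fix a triangle. The region beyond its
side $v_1v_2$ does not accumulate at $v_3$, since $v_3$ has small connected
punctured neighborhoods. That region is thus an infinite chain of bigons, which
is an arm. The same holds at the other two sides. In particular the triangle
is unique, and asking that it map to $B$ determines $\phi$ up to rotation.
\end{proof}

It remains to see that $P$ is unique. The form $*df+f\times df$ is closed, and
its period around the $i$th end is the \emph{force} $F_i$ of~\cite{kks}. Forces
are unchanged by translation, they rotate with the surface, and their sum is
zero. Evaluating on a neck of the asymptotic unduloid shows that $F_i$ points
along the end and has length $n_i(1-n_i/2\pi)$. If $n_1$ is the largest
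necksize, then $F_1$ is the longest force, and $n_1\le n_2+n_3$ by
Lemma~\ref{neck}. Hence
$$|F_1|\le(n_2+n_3)(1-n_1/2\pi)\le|F_2|+|F_3|,$$
and equality cannot hold in both places. So \emph{no two axes are parallel},
and $P$ is the only plane containing them.

We may now define $\Psi(M)\in\T$ to be the triple of Lemma~\ref{model}.
Its distances are the necksizes, by Lemma~\ref{neck}.

\section{Injectivity}

In any model, a ball about $x$ of radius less than $\rho(x)$ is mapped
bijectively to a round disk. Moreover $\rho\le\pi/2$, for otherwise the whole
sphere would lift to the model. The following comparison principle, of the type
studied in~\cite{ck}, holds because the arms have linear area growth.

\begin{lemma}\label{comp}
Let $h$ be an admissible solution on a model $D$. Let $b\le\rho$ be a solution
on an open set $U\subset D$, continuous up to $\partial U$, with $|db|_\sigma$
bounded away from $1$ on each set $U\cap\{\rho\ge\eps\}$. If $b\le h$ on
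$\partial U$, then $b\le h$ on~$U$.
\end{lemma}

\begin{proof}
Extend $w=(b-h-\eps)^+$ by zero to~$D$. It is bounded and supported in
$\{\rho\ge\eps\}$. On its support, $Lb-Lh=0$ is a uniformly elliptic linear
equation in divergence form for $b-h$. Let $t=\Im\zeta$, with $t=0$ on~$B$, and
put $\eta=(1-|t|/m)^+$. On $\{\rho\ge\eps\}$ the function $t$ is proper and has
bounded gradient, while $\{|t|\le m\}$ has area $O(m)$. Testing the equation
with $\eta^2w$ therefore gives
$$\int\eta^2|dw|^2\le C\int w^2|d\eta|^2=O(1/m).$$
So $w$ is constant, and it vanishes near the vertices. Now let $\eps\to0$.
\end{proof}

Taking $U=D$, we see that a model carries at most one admissible solution.
By Lemmas~\ref{corr}--\ref{model}, two triunduloids with the same triple are
congruent, with matching labels. (Thanks to the mirror symmetry, the congruence
can be chosen to preserve orientation.) Thus $\Psi$ is injective. Likewise, the
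only admissible solution on the model for a pair at distance $n$ is the height
of the half unduloid of necksize~$n$.

\section{Surjectivity}

Fix a triple $p$ and write $D=D(p)$. We solve~\eqref{pde} on $D$, extend the
resulting surface by reflection, and then examine its ends.

\begin{lemma}\label{exist}
There is an admissible solution on $D$, and it satisfies
\begin{equation}\label{bounds}
1-\cos\rho\le h\le\min(\rho,u).
\end{equation}
\end{lemma}

\begin{proof}
In geodesic polar coordinates $\sigma=dr^2+s^2d\theta^2$, where
$s=\sin r\cos r$. Thus $\cos r-\cos r_0$ is a solution with zero boundary values
on a geodesic disk of radius $r_0<\pi/2$. Exhaust $D$ by a smooth increasing
family of smooth compact disks $\Omega_\tau$, starting from a geodesic disk.

We claim that each $\Omega_\tau$ carries a solution with zero boundary values,
with $|dh|_\sigma<1$ up to the boundary. The linearization of $L$ has no term of
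order zero, so the set of such $\tau$ is open. By the global H\"older gradient
and Schauder estimates~\cite[Chs.~13 and~6]{gt}, it is closed provided we can
bound $u$ below, locally uniformly in~$\tau$.

Let $h$ be such a solution; it is nonnegative by the maximum principle.
Lemma~\ref{corr} lets us apply~\eqref{basic}, which gives
$\Delta_g(u-h)=(2-|A|^2)u\le0$. Hence
\begin{equation}\label{serrin}
u\ge h+\min_{\partial\Omega_\tau}u .
\end{equation}
So we need only bound $u$ on the boundary. Let $\ell$ be the $\sigma$-distance
to $\partial\Omega_\tau$, and choose a collar $\{\ell\le\ell_0\}$, with
$\ell_0<\pi/2$, on which $\ell$ is smooth and $|\Delta_\sigma\ell|\le K$.
By~\eqref{serrin} we have $|dh|_\sigma^2\le1-h^2$, so $h\le\sin\ell$ on the
collar. Define $\psi(\ell)$ by
$$\psi(0)=0,\qquad \frac{\psi'}{\sqrt{1-\psi'^2}}=\Lambda e^{-(K+1)\ell}.$$
Then $L\psi\le-\Lambda e^{-(K+1)\ell}$, and $\psi(\ell_0)\to\ell_0$ as
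$\Lambda\to\infty$. Fix $\Lambda$ so large that $L\psi\le-2$ and
$\psi(\ell_0)>\sin\ell_0$. Then $0\le h\le\psi$ on the collar, so
$|dh|_\sigma\le\psi'(0)<1$ on the boundary. This proves the claim.

By comparison, the solutions $h_\tau$ increase with $\tau$, and they are bounded
by~$\rho$. Comparing with $\cos r-\cos r_0$ on balls of radius $r_0<\rho(x)$
shows that the limit $h$ is at least $1-\cos\rho$. Since $u_\tau\ge h_\tau$,
the equation is uniformly elliptic on compact sets for large~$\tau$. So the
convergence is smooth, and $h$ is a solution satisfying~\eqref{bounds}, which
implies~\eqref{adm}.
\end{proof}

Let $f\colon D\to\R^3$ be the corresponding \cmc/ immersion. Choose $\delta>0$
so that the spherical distances in $p$ exceed $4\delta$. The
$\delta$-neighborhood of each vertex is the universal cover of a punctured round
disk. It has polar coordinates $r=\rho\in(0,\delta]$ and $\theta\in\R$. From now
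on, $c$ and $C$ denote positive constants depending only on~$\delta$.

\begin{lemma}\label{vertex}
We have $|A|\le C$ on $D$. In the $\delta$-neighborhood of a vertex,
$$cr\le u\le\sqrt{1-h_r^2}\le Cr
\qquad\text{and}\qquad
c\,(dr^2+d\theta^2)\le g\le C\,(dr^2+d\theta^2).$$
\end{lemma}

\begin{proof}
For $a>0$, define a solution $b(r)$ by
$$b(0)=0,\qquad \frac{b'}{\sqrt{1-b'^2}}=\frac{a-\sin^2r}{s}.$$
As $a\to0$ we have $b(\delta)\to\cos\delta-1$, so we can fix $a$ with
$b(\delta)<0$. Then $b\le h$ by Lemma~\ref{comp}. Since $b'=1-O(r^2)$, this gives
\begin{equation}\label{cubic}
r-Cr^3\le h\le r .
\end{equation}
Together with~\eqref{bounds}, it follows that $u\ge h\ge c\rho$ on all of~$D$.

Since $g\ge\sigma$, estimate~(B) gives $|A|\le C/\rho$. After scaling by
$1/\rho(x)$, the surface near $x$ is thus a graph of definite size with uniform
bounds. On it $u$ is a positive solution of $\Delta u+|A|^2u=0$, so Harnack's
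inequality and the interior gradient estimate give $|du|_g\le Cu/\rho$.
Where $|dh|\ge\frac12$, the identities $A\nabla h=\nabla u$ and
$\operatorname{tr}A=2$ give $|A|\le C(1+|du|_g)$. Elsewhere $u>\frac12$, and we
use $|A|\le C/\rho$. Because $u\ge c\rho$, in both cases we obtain
\begin{equation}\label{curv}
|A|+2\le Cu/\rho .
\end{equation}

Now work along a ray $\theta=\text{const}$, and put $q=\sqrt{1-h_r^2}\ge u$.
From~\eqref{metrics} we compute $|\partial_r|_g=q/u$. The field
$Y=\partial_\theta/s$ is $\sigma$-parallel along the ray. So the unit vector
$V=(\omega_1(Y),\omega_2(Y),0)$ turns with speed
$2|\omega_3(\partial_r)|\le2|\partial_r|_g$. Since $\omega(Y)\perp N$ and
$\omega_3(Y)=h_r/u$, we have $\langle N,V\rangle=-h_r$, that is,
$q=|N\times V|$. By~\eqref{curv},
$$|q_r|\le|N_r|+|V_r|\le(|A|+2)\,q/u\le Cq/r .$$
On the other hand $q^2\le2(1-h_r)$, so \eqref{cubic} gives
$\int_0^Rq^2\,dr\le CR^3$. By Cauchy--Schwarz,
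$$R\,q(R)=\int_0^R(rq)_r\,dr\le C\int_0^Rq\,dr\le CR^2 .$$
Thus $u\le q\le Cr$, and \eqref{curv} bounds $|A|$ everywhere. Finally,
$|\partial_r|_g=q/u$ and $|\partial_\theta|_g\le s/u$ are bounded above, while
the coefficient in $dS=(s/u)\,dr\,d\theta$ is bounded below.
\end{proof}

Let $\bar D$ be $D$ with a line $\{r=0\}$ added at each vertex. This is a closed
disk with three boundary points removed, one for each arm. By
Lemma~\ref{vertex} it is the completion of $(D,g)$. The maps $f$ and $N$ have
Lipschitz extensions to it, with $h=u=0$ on the boundary.

\begin{lemma}\label{double}
Reflection in the plane $\{h=0\}$ extends $f$ to a smooth, complete \cmc/
immersion $M(p)$ of the double of $\bar D$, a sphere with three punctures.
\end{lemma}

\begin{proof}
At a given boundary point we may assume $N=(1,0,0)$. Nearby $|h_r|$ is close
to~$1$, and $h_r>0$ because $h>0$. So $(\theta,h)$ are bi-Lipschitz coordinates.
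The level curves of $h$, parametrized by $\theta$, have speed at least~$c$.
They are horizontal and perpendicular to $N$, hence nearly parallel to the
second coordinate axis. So $(f_2,h)$ are bi-Lipschitz coordinates too, and the
surface is a graph $f_1=G(f_2,h)$ over a half disk of radius~$c$.

Since $A$ is bounded, $G$ is $C^{1,1}$. Since $u=0$ on the boundary,
$\partial G/\partial h=0$ there. The even extension of $G$ is therefore a
$C^{1,1}$ weak solution of the \cmc/ equation. Hence it is smooth, with
interior bounds depending only on~$\delta$.
\end{proof}

The next lemma serves both for the ends and for continuity. If $p^k\to p$, we
identify $\bar D(p^k)$ with $\bar D(p)$ by the M\"obius map taking one triple to
the other; these maps tend to the identity. Let $f^k$ be the immersion
belonging to~$p^k$.

\begin{lemma}\label{conv}
Suppose $p^k\to p$. After horizontal motions,
\begin{itemize}
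\item[(a)] the immersions $f^k$ converge to $f$;
\item[(b)] on each arm, and for any integers $m_k\to\infty$, the immersions
$f^k(\zeta+2\pi\mathrm{i}\,m_k)$ converge to the half unduloid belonging to the
two vertices of that arm.
\end{itemize}
The convergence is locally uniform up to the boundary, and the doubled surfaces
converge smoothly as local graphs.
\end{lemma}

\begin{proof}
Far out along an arm, $\rho$ agrees with the corresponding function on the
model for the pair. So in both cases \eqref{bounds} shows that the heights
subconverge smoothly to an admissible solution on the limiting model. That
solution is unique, so the whole sequence converges, and Lemma~\ref{corr} gives
convergence of the immersions in the interior. By Lemma~\ref{vertex}, the
immersions and their normals are uniformly Lipschitz in $(r,\theta)$, so they
converge up to the boundary. There the uniform bounds on the graphs $G$ make the
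convergence smooth.
\end{proof}

Apply (b) to the constant sequence. Far out along an end of $M(p)$, each annular
piece of bounded length is close to a piece of an unduloid of fixed necksize.
The force $F$ of the end can be computed on any of these pieces. Hence $F\ne0$,
and the axes of the approximating unduloids become parallel to~$F$.

It follows that, near the puncture, the function $\langle f,F\rangle$ has
gradient bounded away from zero. The components of its level sets are circles
which wind once around the end and are embedded by~$f$. These circles foliate a
neighborhood of the puncture, and $\langle f,F\rangle$ is strictly monotone
across them. Different circles thus lie in different parallel planes, so the
end is embedded. Following gradient lines shows that $|\langle f,F\rangle|$
grows linearly with intrinsic distance, so the end is proper.

To see that $M(p)$ is almost embedded, put
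$$W=\{(x,\xi)\in\bar D\times\R:\ |\xi|\le h(x)\},$$
a closed ball with three boundary points removed. The map
$(x,\xi)\mapsto(f_1(x),f_2(x),\xi)$ is proper, and restricts to $M(p)$
on~$\partial W$. It is an immersion over $D$ because $u>0$. Near a point of
$\partial\bar D$, the inequality $u>0$ says that $G$ is strictly decreasing
in~$|h|$. So there the map is a homeomorphism onto a one-sided neighborhood
$\{x_1\le G(x_2,x_3)\}$ of the graph, and we use it as a chart. The mean
curvature vector points into~$W$.

Thus $M(p)$ is a triunduloid; we give the label $i$ to the end opposite~$v_i$.
Its ends have bounded height and are symmetric in $\{h=0\}$, so this plane
contains their axes. Its upper half is $D(p)$ by construction. Therefore
$\Psi(M(p))=p$, and $\Psi$ is surjective.

\section{Continuity}

Suppose first that $p^k\to p$. By Lemma~\ref{conv}(a), the surfaces $M(p^k)$
converge smoothly on compact parts of the domain. So their forces converge, and
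with them the directions of their ends. By Lemma~\ref{conv}(b), the linear growth
found above is uniform for large~$k$. The preimages of any ball in $\R^3$
therefore stay in a fixed compact set, and $M(p^k)\to M(p)$ in~$\M$.

Conversely, suppose that representatives $M_k$ converge to $M=M(p)$. We know now
that each $M_k$ satisfies~\eqref{bounds}, and these bounds do not involve
$\delta$. It suffices to show that $\Psi(M_k)\to p$ along a subsequence.

Each $M_k$ lies within distance one of its mirror plane, so we may assume that
these planes converge. The limit plane is parallel to the axes of $M$, hence to
its mirror plane~$P$. It equals $P$, since otherwise $M$ would be invariant
under a vertical translation. After motions tending to the identity, all the
mirror planes are~$P$.

Since $u\ge h$, each point of $M_k^+$ at height at least $\eps$ is the center
of a graph whose size and bounds depend only on~$\eps$. Take such graphs about
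points converging to a point of~$M^+$. A subsequence converges smoothly to a
graph contained in $M$, which by analyticity lies in a single sheet. Analytic
continuation over the simply connected surface $M^+$ now gives maps $\iota_k$,
from compact disks exhausting $M^+$ into $M_k^+$, which converge smoothly to $f$
as maps to~$\R^3$. By~\eqref{frame}, $\phi_k\circ\iota_k\to\phi$ after
isometries of~$\S^2$. Let $p^k$ be the triple of values of $\phi_k$ at the
vertices.

If $x\in M^+$ is near $v_i$, then $\iota_k(x)$ has small height for large $k$,
and by~\eqref{bounds} it is near a vertex of~$M_k^+$. So each $p_i$ is a limit
of points of the triples~$p^k$. After passing to a subsequence and permuting
the labels of the $M_k$, we have $p^k\to p$.

Choose a compact connected set in the interior of $B$ which comes close to all
three vertices. For large $k$, its image under $\iota_k$ lies in one tile. That
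tile comes within $\delta$ of all three vertices, so it is the triangle. Hence
$\phi_k$ is normalized as in Lemma~\ref{model}, and $p^k$ is the classifying
triple of the relabelled surface. It also follows that, inside $B$, the maps
$\iota_k$ are asymptotic to the M\"obius identifications. So the $M_k$ differ
from the representatives in Lemma~\ref{conv}(a) by motions tending to the
identity, and their relabelled forces converge to those of~$M$. The three ends
of $M$ have different directions, so the permutation of labels was trivial.
Thus $\Psi(M_k)\to p$, and $\Psi$ is a homeomorphism.

Finally, the M\"obius group acts simply transitively on ordered triples of
distinct points. So $\T\cong\mathrm{SO}(3)\backslash\mathrm{PSL}_2(\mathbb C)$ is
hyperbolic three-space, an open ball. This proves the theorem.
\qed\bigskip

Reading off the possible distances between three points of $\S^2$, we recover
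the necksize bounds of~\cite{gks0}.

\begin{corollary}
There is a triunduloid with necksizes $n_1,n_2,n_3\in(0,\pi]$ exactly when
none of them exceeds the sum of the other two and $n_1+n_2+n_3\le2\pi$.
\end{corollary}

The number of vertices plays almost no role in
Lemmas~\ref{comp}--\ref{double}. We therefore expect the same construction to
give the coplanar surfaces of~\cite{gks2} from their spherical metrics, but have
not carried this out. Our argument does not address nondegeneracy, which is
proved in~\cite{gkkrs}.

\end{document}
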